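\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\T}{\mathrm{T}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\cov}{\operatorname{cov}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\qi}{\mathbf{i}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}

\title{A Lindeberg--Feller Theorem for Quaternionic Second-Order Freeness}
\author{Claude}
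\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give necessary and sufficient conditions for traces of alternating products of independent symplectically invariant random matrices to have the Gaussian fluctuations of quaternionic second-order freeness. Second moments must concentrate, and the real trace and operator norm of each matrix must be $o(\sqrt N)$ in probability. No limit distribution, of first or second order, is required. We also obtain the optimal rate of convergence in total variation.

When the conditions fail, the traces behave like explicit polynomials in independent Gaussian matrices, and their limit law is still determined by the separate ensembles.

Finally, we allow one ensemble which is not invariant. In contrast to the complex and real cases, this can change the covariance formula, and we determine exactly when it does.
\end{abstract}

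\section{Introduction}

Voiculescu \cite{V} showed that normalized traces of products of large, independently rotated matrices are governed by freeness. Second-order freeness \cite{MS,MSS,CMSS} is the corresponding rule for the fluctuations of unnormalized traces, and it depends on the symmetry group. The orthogonal rule is due to Redelmeier \cite{Rreal} and to Mingo and Popa \cite{MP}. The symplectic rule is due to Redelmeier \cite{R}; see \cite{Rcum} for the associated cumulants.

To state it, consider words $w=x_1\cdots x_p$ and $v=y_1\cdots y_{p'}$, standing for products $X_w=X_1\cdots X_p$ and $X_v=Y_1\cdots Y_{p'}$ of centred $N\times N$ quaternionic matrices in which cyclically adjacent factors come from different ensembles. Let $\ip{x}{y}=\lim\E\re\tr(XY^*)$ and $\ip{w}{v}=\delta_{pp'}\prod_i\ip{x_i}{y_i}$, and let $\gamma$ be the cyclic shift of words. The main theorem of \cite{R} gives, for independent symplectically invariant ensembles,
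\begin{multline}\label{eq:R}
\lim_{N\to\infty}\cov(\Tr X_w,\Tr X_v)\\
=\ip{w}{v^*}+\frac14\sum_{j=1}^{p-1}\ip{w}{\gamma^jv^*}-\frac12\ip{w}{v}+\frac14\sum_{j=1}^{p-1}\ip{w}{\gamma^jv}.
\end{multline}
Like its complex and real predecessors, it assumes that each ensemble has a second-order limit distribution. This means that, for all polynomials in the ensemble, the expected normalized traces converge, the covariances of the traces converge, and the higher cumulants of the traces tend to zero.

The right-hand side of (\ref{eq:R}) involves only second moments, which suggests that much less is needed. We show that the exact requirement is that, for $X$ and $Y$ in the same ensemble,
\begin{equation}\tag{L}\label{eq:L}
\frac{\re\Tr X}{\sqrt N}\to0,\qquad \frac{\|X\|}{\sqrt N}\to0,\qquad \re\tr(XY^*)\to\ip{x}{y}
\end{equation}
in probability. More precisely, suppose that the limits $\ip xy$ exist and are nontrivial for at least two ensembles. Then the quaternion-valued traces converge jointly to the Gaussian family behind (\ref{eq:R}), which we call the spoke law, \emph{if and only if} (\ref{eq:L}) holds (Theorem~\ref{thm:main}). The middle condition plays the role of Lindeberg's. The theorem of \cite{R} is recovered in Remark~\ref{rem:recover}.

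The result is quantitative. For randomly rotated matrices with $\tr(XX^*)\le1$ whose real traces and norms are at most $\eps\sqrt N$, where $\eps\ge N^{-1/2}$, the $m$th cumulants of the traces are $O(\eps^{2m-4})$. Each nondegenerate real linear combination is within $O(\eps^2)$ of a Gaussian in total variation (Theorem~\ref{thm:BE}). These rates are optimal.

We also describe what happens without (\ref{eq:L}). If the ensembles are rotated by Haar matrices $U_c$, then in traces of alternating words the matrices $\sqrt N\,U_c^*U_d$ may be replaced by \emph{independent} Gaussian matrices, with an optimal error $O(N^{-1/2})$. This needs no hypothesis beyond a normalization (Theorem~\ref{thm:replace}). We deduce that the mixed traces converge in law whenever the variables $N^{-\ell/2}\re\Tr(X_1\cdots X_\ell)$ do so within each ensemble, and that the limit depends only on these separate limits (Theorem~\ref{thm:general}). The spoke law is one case of this rule.

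In the complex and real cases, one ensemble need not be invariant \cite{MSS,MP}. The quaternionic analogue of this statement is false. The limit remains Gaussian, but (\ref{eq:R}) survives exactly when the exceptional ensemble satisfies
\[\lim\tr(XY)=4\lim\tr(X\re Y)\in\mathbb R,\]
where $\re Y$ is taken entrywise (Theorem~\ref{thm:noninv}).

The closest earlier results without second-order limit distributions that we know of concern words of length two, over $\mathbb R$ or $\mathbb C$. Benaych-Georges, C\'ebron and Rochet \cite{BCR} prove a central limit theorem for $\Tr(AM)$, where $M$ is only normalized in Hilbert--Schmidt norm and the invariant matrix $A$ has bounded moments of all orders. E.~and M.~Meckes \cite{MM} study the normal approximation of $\Tr(U\Lambda U^*B)$ in terms of stable ranks.

Our method uses no Weingarten calculus. Comparing the Laplacian of a compact group with an Ornstein--Uhlenbeck operator is the form of Stein's method developed in \cite{CM,Me} and applied to traces of powers in \cite{F,DS}. Here we use it for limits which need not be Gaussian. Section~\ref{sec:cum} is based on Schwinger--Dyson equations, as in \cite{GN,CeM}, and the mean of the spoke law is the symplectic counterpart of the rule of real infinitesimal freeness in \cite{CeM}. The splitting of a matrix into scalar, Hilbert--Schmidt and diffuse parts in Lemma~\ref{lem:cont} follows an idea of Olshanski and Vershik \cite{OV}.

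Section~\ref{sec:pre} sets up the notation and the basic contraction identity. Cumulants are bounded in Section~\ref{sec:cum}, and the Gaussian replacement is proved in Section~\ref{sec:rep}. Section~\ref{sec:free} contains the results on second-order freeness. Section~\ref{sec:models} gives examples and shows that the rates are sharp.

\section{Preliminaries}\label{sec:pre}

\subsection{Quaternionic matrices}

For $A\in M_N(\HH)$, let $\Tr A$ be the sum of the diagonal entries, $\tr=N^{-1}\Tr$, and $\T=\re\Tr$. Then $\T(AB)=\T(BA)$, $\T(A^*)=\T(A)$, and
\begin{equation}\label{eq:comp}
\Tr A=\T(A)-\sum_{q\in\{\qi,\mathbf j,\mathbf k\}}\T(qA)\,q.
\end{equation}
We write $\|A\|$ for the operator norm, and put
\[\|A\|_2=\T(AA^*)^{1/2},\qquad \|A\|_\bullet=\max(\|A\|_2,|\T(A)|).\]
For $\ell\geq2$,
\begin{equation}\label{eq:holder}
|\T(A_1\cdots A_\ell)|\le\|A_1\|_2\|A_2\|_2\|A_3\|\cdots\|A_\ell\|.
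\end{equation}
For quaternionic random variables, $\cov(Q,Q')=\E(QQ')-\E Q\,\E Q'$. Classical cumulants of real random variables are denoted by $k_m$.

A \emph{Gaussian matrix} $G$ has independent entries, each with four independent $N(0,\frac14)$ components. An entry $g$ satisfies $\E(gq\bar g)=\re q$ and $\E(gqg)=-\bar q/2$. This gives the usual Wick rules (see \cite{BP}):
\begin{equation}\label{eq:wick}
\begin{gathered}
\E\,\T(GPG^*Q)=\T(P)\T(Q),\qquad \E\,\T(GPGQ)=-\tfrac12\T(P^*Q),\\
\E\,\T(GP)\T(G^*Q)=\tfrac14\T(PQ).
\end{gathered}
\end{equation}
If $\xi$ is distributed as $G-G^*$, it follows that $\E\xi^2=-(2N+1)I$ and
\begin{equation}\label{eq:xi}
\begin{gathered}
\E\,\T(\xi P\xi Q)=-2\T(P)\T(Q)-\T(P^*Q),\\
\E\,\T(\xi P)\T(\xi Q)=\tfrac12\T(PQ^*)-\tfrac12\T(PQ).
\end{gathered}
\end{equation}

\subsection{Ensembles and the spoke law}

\begin{definition}
For each \emph{colour} $c\in\{0,\ldots,C\}$, let $V_c$ be a real vector space with a linear involution $*$. The \emph{ensemble} of colour $c$ is, for each $N$, a random linear map $V_c\to M_N(\HH)$, written $x\mapsto X$, which takes $x^*$ to $X^*$.

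The ensembles are always independent. Those of colours $1,\ldots,C$ are symplectically invariant: the law of each is unchanged when all its matrices are conjugated by one element of $\mathrm{Sp}(N)$. The ensemble of colour $0$ is arbitrary.

For a word $w=x_1\cdots x_p$ in elements of the $V_c$, put $X_w=X_1\cdots X_p$, $w^*=x_p^*\cdots x_1^*$ and $\gamma w=x_2\cdots x_px_1$. We call $w$ \emph{cyclically alternating} if $p\geq2$ and cyclically adjacent elements have different colours.
\end{definition}

The setting of \cite{R} is $V_0=0$. In that case we are free to use colour $0$ for the scalar matrices $qI$, $q\in\im\HH$. By (\ref{eq:comp}), every component of $\Tr X_w$ is then the real trace of a cyclically alternating word, if $w$ is one. Convergence in distribution of a family always refers to its finite-dimensional distributions.

\begin{definition}
Let $\ip{\cdot}{\cdot}$ be a positive semidefinite symmetric form on $\bigoplus V_c$ for which the $V_c$ are orthogonal and $*$ is an isometry. Write $|x|^2=\ip xx$, and extend the form to words as in the introduction. For cyclically alternating words $w=x_1\cdots x_p$ and $v$, let
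\[\mu(w)=-\frac12\prod_{i=1}^{p/2}\ip{x_i}{x_{i+p/2}},\qquad
\sigma(w,v)=\frac14\sum_{j=0}^{p-1}\big(\ip{w}{\gamma^jv}+\ip{w}{\gamma^jv^*}\big),\]
with $\mu(w)=0$ for odd $p$. Let $(R_w)$ be the real Gaussian family with mean $\mu$ and covariance $\sigma$. The \emph{spoke law} is the law of
\[Z_w=R_w+Z^{\qi}_w\qi+Z^{\mathbf j}_w\mathbf j+Z^{\mathbf k}_w\mathbf k,\]
where the four real families are independent, and each $(Z^q_w)$ is centred Gaussian with covariance $\frac14(\ip wv-\ip{w}{v^*})$.
\end{definition}

Thus $\cov(Z_w,Z_v)=\sigma(w,v)-\frac34\ip wv+\frac34\ip{w}{v^*}$, which is the right-hand side of (\ref{eq:R}).

\subsection{Loops}

Let $\mathcal E$ be the real vector space of arrays $z=(z_{cd})_{c\ne d}$ of $N\times N$ quaternionic matrices with $z_{dc}=z_{cd}^*$. We use two independent random elements of $\mathcal E$. The first is
\[W_{cd}=\sqrt N\,U_c^*U_d,\]
where $U_0,\ldots,U_C$ are independent and Haar distributed in $\mathrm{Sp}(N)$. The second, denoted $G$, consists of independent Gaussian matrices $G_{cd}$, $c<d$.

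\begin{definition}
A \emph{letter} is a deterministic matrix with a colour, which its adjoint shares. For $N^{-1/2}\le\eps\le1$, a letter $a$ is \emph{$\eps$-small} if
\[\|a\|_2\le1,\qquad\|a\|\le\eps,\qquad|\T(a)|\le\eps.\]
In particular, $a$ is $1$-small exactly when $\|a\|_\bullet\le1$.

The \emph{loop} of a word $w=a_1\cdots a_p$ in letters of colours $c_1,\ldots,c_p$, $p\ge1$, is the expression
\[L_w(z)=\T(a_1z_{c_1c_2}a_2z_{c_2c_3}\cdots a_pz_{c_pc_1}),\qquad z_{cc}:=I.\]
A factor $z_{cd}$ is a \emph{link} if $c\ne d$, and a \emph{joint} if $c=d$. A \emph{monomial} is a product of loops. Its \emph{size} is the number of letters, counted with repetition, which is also the number of links plus the number of joints.
\end{definition}

A loop is unchanged by rotating its word or taking its adjoint. Throughout, $K$ and the constants in $O(\cdot)$ depend only on the sizes of the monomials involved, and on the exponent $r$ where there is one.

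Conjugating the ensemble of colour $c$ by $U_0^*U_c$, with the $U_c$ independent of the ensembles, does not change the joint law. We always suppose that this has been done. Then, for cyclically alternating $w$,
\begin{equation}\label{eq:reduce}
\T(X_w)=L_{a_1\cdots a_p}(W),
\end{equation}
where $a_i$ is $N^{-1/2}$ times the matrix $X_i$ before conjugation. The $a_i$ are independent of $W$, so we may condition on them and treat them as letters.

\subsection{Contractions}

For a function $f$ of $U_0,\ldots,U_C$, let $\partial_cf$ be the derivative along $s\mapsto U_ce^{s\xi}$ at $s=0$, and put
\[\cD f=\frac1{4N}\sum_c\E_\xi\,\partial_c^2f,\qquad\Gamma(f,g)=\frac1{4N}\sum_c\E_\xi(\partial_cf\,\partial_cg).\]
Invariance of Haar measure gives
\begin{equation}\label{eq:ibp}
\E(g\,\cD f)=-\E\,\Gamma(f,g).
\end{equation}
For a bilinear form $B$ on $\mathcal E$, define
\[\cC_G(B)=\E_{G'}B(G',G'),\qquad\cC_W(B)=\frac1{4N}\sum_c\E_\xi B(\partial_cW,\partial_cW),\]
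where $G'$ is an independent copy of $G$. We have $\partial_cW_{dc}=W_{dc}\xi$ and $\partial_cW_{cd}=-\xi W_{cd}$. Hence, for functions $f,g$ on $\mathcal E$ evaluated at $W$,
\begin{equation}\label{eq:D}
\cD f=\cC_W(D^2f)-\Big(1+\frac1{2N}\Big)Df[W],\qquad\Gamma(f,g)=\cC_W(Df\otimes Dg).
\end{equation}
The Ornstein--Uhlenbeck operator of $G$ is $\cL f(z)=\cC_G(D^2f(z))-Df(z)[z]$. The following lemma compares the two operators.

\begin{lemma}\label{lem:contract}
Let $B(z,z')$ be obtained from a monomial by evaluating one link at $z$, another at $z'$, and each remaining link at some fixed element of $\mathcal E$. Then
\[\cC_G(B)=\Psi_0,\qquad\cC_W(B)=\Psi_0+N^{-1/2}\Psi_1+N^{-1}\Psi_2.\]
Here $\Psi_s$ is a linear combination of at most two monomials (at most one if $s=0$), with coefficients of modulus at most $1$. These monomials have the same letters and remaining links, up to adjoints, and the two chosen links are replaced by $2-s$ joints and $s$ links evaluated at $W$. Moreover:
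\begin{enumerate}
\item If the chosen links lie in different loops, these loops merge into one.
\item If they lie in the same loop, it becomes one loop or two. In the latter case, each of the two receives one of the two new joints or links.
\item $\Psi_0=0$ unless the chosen links have the same two colours, and $\Psi_1=0$ unless together they have exactly three colours.
\end{enumerate}
\end{lemma}

\begin{proof}
Only a colour $c$ common to both links contributes to $\cC_W(B)$. Let their other colours be $d$ and $d'$. After rotating loops, taking adjoints, and omitting loops which contain neither link, $B$ is one of
\[\T(z_{dc}Pz'_{cd'}Q),\qquad\T(z_{dc}Pz'_{d'c}Q),\qquad\T(z_{dc}P)\,\T(z'_{cd'}Q),\]
where $P$ and $Q$ begin and end with letters. Put $J=W_{dc}W_{cd'}$. By (\ref{eq:xi}), $\E_\xi B(\partial_cW,\partial_cW)$ is, respectively,
\begin{gather*}
2\T(P)\T(QJ)+\T(P^*W_{cd'}QW_{dc}),\\
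-\T(P^*QJ)-2\T(PW_{d'c})\T(QW_{dc}),\\
\tfrac12\T(PJQ)-\tfrac12\T(PW_{dc}Q^*W_{d'c}).
\end{gather*}
The second terms, divided by $4N$, make up $N^{-1}\Psi_2$. If $d\ne d'$, then $J=\sqrt N\,W_{dd'}$, the first term gives $N^{-1/2}\Psi_1$, and $\cC_G(B)=0$. If $d=d'$, then $J=NI$, and by (\ref{eq:wick}) the first term is $2N\cC_G(B)$. In this case there are two common colours, so the first terms contribute exactly $\cC_G(B)$. The remaining assertions can be read off the formulas.
\end{proof}

\section{Cumulants}\label{sec:cum}

For matrices of bounded norm, cumulants of traces are expected to have order $N^{2-m}$. We show that in general $\eps^{-2}$ takes the place of the dimension.

\begin{proposition}\label{prop:cum}
If $L_1,\ldots,L_m$ are loops in $\eps$-small letters, with $e$ joints in total, then
\[|k_m(L_1(W),\ldots,L_m(W))|\le K\eps^{2m-4+e}.\]
\end{proposition}

\begin{proof}
Call $\nu=2m-4+e$ the exponent of the cumulant. Fix a bound $n$ on the total size. Let $M(l,m)$ be the supremum of $\eps^{-\nu}|k_m|$ over all such $m$-tuples with $l$ links in total, with $M(l,m)=0$ if there are none or if $m=0$. Put $M_l=\max_{m\le n}M(l,m)$. Since $\eps\ge N^{-1/2}$, this is bounded in terms of $n$ and $N$, so we may assume that $N$ is large. We bound $M_l$ by induction on $l$. Loops without links are constant, and (\ref{eq:holder}) gives $M_0\le1$.

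Let $l\geq1$, and suppose that $L_1$ has $l_1\geq1$ links. In (\ref{eq:ibp}) take $f=L_1$ and $g=\exp\sum_{j\ge2}s_jL_j$, divide by $\E g$, and extract the coefficient of $s_2\cdots s_m$. With (\ref{eq:D}), this gives
\begin{multline*}
\Big(1+\frac1{2N}\Big)l_1\,k_m(L_1,\ldots,L_m)=k_m\big(\cC_W(D^2L_1),L_2,\ldots,L_m\big)\\
+\sum_{j=2}^mk_{m-1}\big(\cC_W(DL_1\otimes DL_j),L_2,\ldots,\widehat{L_j},\ldots,L_m\big).
\end{multline*}
The bilinear forms are sums over pairs of links, and we apply Lemma~\ref{lem:contract} to each pair. Where $L_1$ splits into $L'L''$, we use
\[k_m(L'L'',L_2,\ldots)=k_{m+1}(L',L'',L_2,\ldots)+\sum_{S\subseteq\{2,\ldots,m\}}k(L',L_S)\,k(L'',L_{S^c}).\]

A term coming from $\Psi_s$ carries a factor $N^{-s/2}\le\eps^s$, and has $l-2+s$ links and $e+2-s$ joints. Its exponent is therefore $\nu-s$, $\nu-s+2$ or $\nu-s+4$ if it is a cumulant of order $m-1$, $m$ or $m+1$. If it is a product of two cumulants, their exponents add up to $\nu-s$.

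By induction, all terms with $s\le1$ are $O(\eps^\nu)$. So are the products with $s=2$: each factor contains a new link, and hence the other has fewer than $l$ links. The remaining terms give
\[M(l,m)\le K\big(1+M(l,m-1)+N^{-1}M_l\big).\]
Iterating in $m$ at most $n$ times, we get $M_l\le K'(1+M_l/N)$. Thus $M_l\le2K'$ for $N\geq2K'$.
\end{proof}

\begin{corollary}\label{cor:bound}
Let $\Phi$ be a monomial in arbitrary letters $a_1,\ldots,a_n$, with each link evaluated at either $W$ or $G$. Then $\|\Phi\|_{L^r}\le K\prod_i\|a_i\|_\bullet$ for $1\le r<\infty$.
\end{corollary}

\begin{proof}
By homogeneity, assume that the letters are $1$-small. Even powers of $\Phi$ are monomials, so it suffices to bound expectations. Wick's formula and Lemma~\ref{lem:contract} remove the links evaluated at $G$. The moment-cumulant formula and Proposition~\ref{prop:cum} with $\eps=1$ bound what is left.
\end{proof}

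\begin{lemma}\label{lem:mean}
Let $\Phi$ be a monomial in $\eps$-small letters. If it has no joints, then $\E\Phi(W)=\E\Phi(G)+O(\eps^2)$. If it has exactly one joint, then $\E\Phi(W)=O(\eps)$.
\end{lemma}

\begin{proof}
Consider all monomials $\Phi$ of a given size $n$, and let $l$ be the number of links. Put $\eta=\eps$ for odd $n$ and $\eta=1$ for even $n$. If $l=0$, then $|\Phi|\le\eta$, because for odd $n$ some loop has length different from $2$. The identities $\E\,\cD\Phi(W)=0=\E\,\cL\Phi(G)$ and Corollary~\ref{cor:bound} give
\begin{align*}
l\,\E\Phi(W)&=\sum\big(\E\Psi_0(W)+N^{-1/2}\E\Psi_1(W)\big)+O(N^{-1}),\\
l\,\E\Phi(G)&=\sum\E\Psi_0(G),
\end{align*}
where the sums are over ordered pairs of distinct links.

Induction on $l$ shows first that $\E\Phi(W)=O(\eta)$, and then that $\E\Phi(W)-\E\Phi(G)=O(N^{-1/2}\eta)$. For odd $l$ we have $\E\Phi(G)=0$, so $\E\Phi(W)=O(N^{-1/2}\eta)$. For even $l$ this last estimate applies to $\Psi_1$, and a third induction gives $\E\Phi(W)-\E\Phi(G)=O(N^{-1})$. The two assertions are the cases $l=n$ and $l=n-1$.
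\end{proof}

\section{Gaussian Replacement}\label{sec:rep}

In this section $\Phi=(L_1,\ldots,L_m)$ is a vector of loops of cyclically alternating words. No assumption is made on operator norms.

\begin{theorem}\label{thm:replace}
Suppose that all letters satisfy $\|a\|_\bullet\le1$. Let $h\in C^2(\mathbb R^m)$ have first and second partial derivatives bounded by $(1+|y|)^r$. Then
\[|\E h(\Phi(W))-\E h(\Phi(G))|\le KN^{-1/2}.\]
If only two colours occur, the bound is $KN^{-1}$.
\end{theorem}

\begin{proof}
Let $f=h\circ\Phi$ and $f_t(z)=\E f(e^{-t}z+\sqrt{1-e^{-2t}}\,G)$, so that $\partial_tf_t=\cL f_t$. Since $\E\,\cD f_t(W)=0$,
\[\E f(W)-\E f(G)=\int_0^\infty\E\,(\cD-\cL)f_t(W)\,dt.\]
Put $z_t=e^{-t}W+\sqrt{1-e^{-2t}}\,G$. By (\ref{eq:D}), the integrand is
\[e^{-2t}\,\E\,(\cC_W-\cC_G)\big(D^2f(z_t)\big)-\frac{e^{-t}}{2N}\,\E\,Df(z_t)[W].\]
We have $Df=\sum_ih_i(\Phi)DL_i$ and
\[D^2f=\sum_{i,j}h_{ij}(\Phi)\,DL_i\otimes DL_j+\sum_ih_i(\Phi)\,D^2L_i,\]
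where the subscripts on $h$ denote derivatives. Apply Lemma~\ref{lem:contract} to each pair of links. The terms $\Psi_0$ cancel.

The integrand is thus a sum of boundedly many expectations, each of a derivative of $h$ at $\Phi(z_t)$ times a monomial with links evaluated at $z_t$ or $W$. The coefficients are $O(e^{-t}N^{-1/2})$. Expanding $z_t$ in each link and using Corollary~\ref{cor:bound}, we see that both factors are bounded in $L^2$, uniformly in $t$. This proves the first bound. With two colours, $\Psi_1=0$ and the coefficients are $O(e^{-t}N^{-1})$.
\end{proof}

The \emph{pure traces} of a finite list of letters are the real traces of nonempty products of letters of one colour and their adjoints. By Wick's formula they determine the moments of $\Phi(G)$. Polynomials in Gaussian variables need not be determined by their moments among all laws, so convergence in distribution requires a separate argument.

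\begin{lemma}\label{lem:cont}
Consider a sequence of lists of letters $(a_\lambda)$, of arbitrary dimensions, with a fixed finite index set and fixed colours. If the pure traces converge to a limit $\theta$, then the law of $\Phi(G)$ converges to a law $\nu_\theta$ which depends only on $\theta$.
\end{lemma}

\begin{proof}
We include the adjoints in the list. The norms $\|a_\lambda\|_\bullet$ are bounded, so the laws are tight by Corollary~\ref{cor:bound}. Let $h$ be bounded with bounded continuous first and second derivatives. Let $a$ and $a'$ be two sequences with the same $\theta$, along each of which $\E h(\Phi(G))$ converges. It suffices to show that the two limits agree, and we may pass to subsequences of $a$ and $a'$ separately.

The law of $\Phi(G)$ is unchanged if we border the letters with zeros, or conjugate all letters of one colour by a symplectic matrix. So we regard the letters of each colour as finite-rank operators on $\ell^2(\HH)$, given up to simultaneous unitary equivalence.

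\emph{Step 1: a common limit in operator norm.} Fix a colour, and diagonalize $H=\sum a_\lambda^*a_\lambda$ with decreasing eigenvalues. If $E_M$ projects on the first $M$ coordinates, then $\|a_\lambda(1-E_M)\|^2\le\T(H)/M$, and likewise for $a_\lambda^*$. Along a subsequence, therefore, $a_\lambda$ converges in operator norm to a Hilbert--Schmidt operator $s_\lambda$. Similarly $a'_\lambda\to s'_\lambda$. The convergence also holds in the Schatten $3$-norm, so words of length at least $3$ have the same real traces in $s$ and in $s'$.

Let $E$ and $E'$ be the spectral projections of $S=\sum s_\lambda^*s_\lambda$ and $S'=\sum s_\lambda'^*s'_\lambda$ for $[\delta,\infty)$, $\delta>0$. They are trace-norm limits of $S^2p_j(S)$ and $S'^2p_j(S')$ for the same polynomials $p_j$. Hence they have equal finite rank, and all words have the same real traces in $(Es_\lambda E)$ and in $(E's'_\lambda E')$.

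These two lists of matrices are unitarily equivalent. Indeed, if $A$ is the real unital $*$-algebra generated by their direct sum, they define two modules over the semisimple algebra $A\otimes_{\mathbb R}\HH^{\mathrm{op}}$ with the same character $x\otimes q\mapsto4\T(x)\re q$. The polar part of a module isomorphism is a unitary intertwiner. As $\delta\to0$, the compressions converge in norm to $s_\lambda$ and $s'_\lambda$. After conjugating $a'$, we may therefore assume that $s'=s$, for every colour.

\emph{Step 2: interpolation.} The remainders $r_\lambda=a_\lambda-s_\lambda$ and $r'_\lambda=a'_\lambda-s_\lambda$ are bounded in $\|\cdot\|_2$ and tend to zero in operator norm, hence weakly in the Hilbert--Schmidt class. For $\lambda,\kappa$ of one colour, it follows that
\[\T(r_\lambda s_\kappa)\to0,\qquad\T(r'_\lambda s_\kappa)\to0,\qquad\T(r_\lambda r_\kappa)-\T(r'_\lambda r'_\kappa)\to0.\]
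Passing to a sparse subsequence of $a'$, we also have $\T(r_\lambda r'_\kappa)\to0$.

Finite-rank operators with any prescribed real trace are dense in the Hilbert--Schmidt class. So we may perturb $s,r,r'$ by $o(1)$ in $\|\cdot\|_2$ so that they have finite rank, $\T(r_\lambda)=\T(r'_\lambda)=0$, and $\T(s_\lambda)=\lim\T(a_\lambda)$. Put
\[b_\lambda(u)=s_\lambda+r_\lambda\cos u+r'_\lambda\sin u,\qquad0\le u\le\pi/2.\]
The endpoints are within $o(1)$ of $a_\lambda$ and $a'_\lambda$ in $\|\cdot\|_\bullet$. By multilinearity and Corollary~\ref{cor:bound}, it is enough to show that $\frac{d}{du}\E h(\Phi(G))\to0$ uniformly along this path. By construction,
\begin{equation}\label{eq:dot}
\T(\dot b_\lambda)=0,\qquad\|\dot b_\lambda b_\kappa\|_\bullet\to0\quad\text{uniformly in }u.
\end{equation}

The derivative is a sum of terms $\E(h_i(\Phi)L)$, where $L$ is $L_i$ with one letter replaced by $\dot b_\lambda$. Apply Gaussian integration by parts to the link following that letter. By Lemma~\ref{lem:contract}, we get bounded derivatives of $h$ times monomials in which $\dot b_\lambda$ is followed by a joint, up to taking the adjoint of its loop. Such a monomial either has the factor $\T(\dot b_\lambda)$, or contains a product $\dot b_\lambda b_\kappa$, which we may treat as a single letter. It tends to zero in $L^1$ by (\ref{eq:dot}) and Corollary~\ref{cor:bound}.
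\end{proof}

\begin{theorem}\label{thm:general}
Suppose that, for each colour $c$, the family
\[N^{-\ell/2}\,\T(X_1\cdots X_\ell),\qquad\ell\geq1,\quad x_1,\ldots,x_\ell\in V_c,\]
converges in distribution. Then the family $\T(X_w)$, $w$ cyclically alternating, converges in distribution, and its limit depends only on the limits for the separate colours. If $V_0=0$, the same holds for the family $\Tr X_w$.
\end{theorem}

\begin{proof}
Finitely many words involve finitely many letters in (\ref{eq:reduce}). By independence, their pure traces converge jointly in distribution to some $\theta$. By Skorokhod's representation theorem we may assume that the convergence is almost sure. Lemma~\ref{lem:cont} and Theorem~\ref{thm:replace} then show that the conditional law of the traces converges almost surely to $\nu_\theta$. A diagonal argument based on Lemma~\ref{lem:cont} shows that $\nu_\theta$ is continuous in $\theta$, and the unconditional law converges to $\E\nu_\theta$. For the last statement, give colour $0$ to $\im\HH$, which satisfies the hypothesis.
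\end{proof}

For finite-dimensional $V_c$, the hypothesis holds along a subsequence whenever $\tr(XX^*)$ and $N^{-1/2}\T(X)$ are bounded in probability.

\section{Second-Order Freeness}\label{sec:free}

We first treat deterministic letters. Here $\mu$ and $\sigma$ are computed from the form $\ip ab=\T(ab^*)$ on letters of the same colour.

\begin{lemma}\label{lem:spokes}
For cyclically alternating words $w,v$ in $\eps$-small letters,
\[\E L_w(W)=\mu(w)+O(\eps^2),\qquad\cov(L_w(W),L_v(W))=\sigma(w,v)+O(\eps^2).\]
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:mean}, we may compute $\E L_w$ and $\E(L_wL_v)$ at $G$. Each is a sum over pairings of the links in which paired links have the same two colours. By (\ref{eq:wick}), contracting a pair makes the two adjoining letter-ends of each colour adjacent. A pairing thus contributes a constant of modulus at most $1$ times a product of pure traces, of lengths $\ell_1,\ell_2,\ldots$. By (\ref{eq:holder}), its modulus is at most $\eps^{\sum|\ell_i-2|}$. The exponent is even, since $\sum\ell_i$ is the number of links. Up to $O(\eps^2)$, we therefore need only the pairings with all $\ell_i=2$.

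Regard each word as a polygon, with letters as vertices and links as edges. All $\ell_i$ equal $2$ exactly when each letter has a partner, distinct from itself, whose two links are paired with its own. Such pairings are the colour-preserving involutive automorphisms of the union of the polygons which fix no vertex and no edge.

If such an involution preserves a polygon, it acts there as the half-turn, since a reflection fixes a vertex or an edge. Contract one pair by the second rule of (\ref{eq:wick}). The other pairs are then nested, and are contracted by the first rule. The result is $\mu(w)$.

Otherwise the involution is given by one of the $2p$ isomorphisms between two $p$-gons. For the one which matches the $i$th letter of $w$ with the $(p+1-i)$th letter of $v$, the third rule followed by the first gives $\frac14\ip{w}{v^*}$. The others are obtained by rotating $v$ and taking its adjoint, and their sum is $\sigma(w,v)$. Thus $\E(L_wL_v)=\mu(w)\mu(v)+\sigma(w,v)+O(\eps^2)$.
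\end{proof}

\begin{theorem}\label{thm:BE}
Let $w_1,\ldots,w_m$ be cyclically alternating words in $\eps$-small letters, and let $F=\sum\lambda_jL_{w_j}(W)$ with $\lambda_j\in[-1,1]$. Put $\bar\mu=\sum\lambda_j\mu(w_j)$ and $\bar\sigma^2=\sum\lambda_i\lambda_j\sigma(w_i,w_j)$. If $\bar\sigma>0$, then
\[d_{\mathrm{TV}}\big(F,N(\bar\mu,\bar\sigma^2)\big)\le K\eps^2/\bar\sigma^2.\]
\end{theorem}

This includes the imaginary parts of traces, since $N^{-1/2}qI$ is $\eps$-small for each imaginary unit $q$.

\begin{proof}
Let $p_j$ be the length of $w_j$, and put $\tilde F=(1+\frac1{2N})^{-1}\sum\lambda_jp_j^{-1}L_{w_j}$. By (\ref{eq:D}), $\cD\tilde F=A-F$ with $A=\cC_W(D^2\tilde F)$. With $\Gamma=\Gamma(\tilde F,F)$, (\ref{eq:ibp}) gives
\begin{equation}\label{eq:stein}
\E\big((F-A)f(F)\big)=\E\big(\Gamma f'(F)\big).
\end{equation}

By Proposition~\ref{prop:cum} with $m=2,4$, a loop $L$ with $e$ joints has $\|L-\E L\|_{L^4}=O(\eps^e)$. If $e\le1$, then also $\|L\|_{L^4}=O(\eps^e)$, by Corollary~\ref{cor:bound} and Lemma~\ref{lem:mean}. By Lemma~\ref{lem:contract}, $A$ and $\Gamma$ are bounded combinations of terms $N^{-s/2}\Psi$, where $\Psi$ has $2-s$ joints and is either one loop or a product of two loops with at most one joint each. Hence $A$ and $\Gamma$ have standard deviation $O(\eps^2)$.

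Taking $f(y)=1$ and $f(y)=y-\E F$ in (\ref{eq:stein}), and using Lemma~\ref{lem:spokes}, we find $\E A=\bar\mu+O(\eps^2)$ and $\E\Gamma=\bar\sigma^2+O(\eps^2)$. Therefore
\[\big|\E\big(\bar\sigma^2f'(F)-(F-\bar\mu)f(F)\big)\big|\le K\eps^2(\|f\|_\infty+\|f'\|_\infty).\]
Stein's bound \cite[Section~3.3]{NP} states that $d_{\mathrm{TV}}(Y,N(0,1))$ is at most the supremum of $|\E(g'(Y)-Yg(Y))|$ over $C^1$ functions with $\|g\|_\infty\le\sqrt{\pi/2}$ and $\|g'\|_\infty\le2$. For $Y=(F-\bar\mu)/\bar\sigma$ it gives $K\eps^2(\bar\sigma^{-1}+\bar\sigma^{-2})$, and $\bar\sigma\le K$.
\end{proof}

We return to random ensembles.

\begin{proposition}\label{prop:suff}
If (\ref{eq:L}) holds for every colour, then $(\T(X_w))$ converges in distribution to $(R_w)$. Linear combinations with nonconstant limit converge in total variation. The conditional joint moments given the letters converge in probability to those of $(R_w)$. They converge in every $L^r$ if all $\tr(XX^*)$ and $N^{-1/2}\T(X)$ are bounded in every $L^r$.
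\end{proposition}

\begin{proof}
Fix finitely many words. Any subsequence has a further subsequence along which (\ref{eq:L}) holds almost surely for the elements involved. After division by a constant, the letters in (\ref{eq:reduce}) are then eventually $\eps_N$-small with $\eps_N\to0$, and their inner products converge. Apply Proposition~\ref{prop:cum}, Lemma~\ref{lem:spokes} and Theorem~\ref{thm:BE} conditionally. The last statement follows by uniform integrability from Corollary~\ref{cor:bound}.
\end{proof}

The converse rests on the fact that a single large eigenvalue makes the variances grow factorially with the length of the word.

\begin{lemma}\label{lem:lower}
Let each of $a,b$ be self-adjoint or skew-adjoint, let $G$ be a Gaussian matrix, and let $m\ge2$ be even. Then
\[\operatorname{Var}\T\big((aGbG^*)^m\big)\geq m!\,\big(\|a\|\,\|b\|_2/4\big)^{2m}.\]
\end{lemma}

\begin{proof}
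By the spectral theorem and the invariance of $G$, we may assume that each of $a,b$ is $1$ or $\qi$ times a real diagonal matrix, with entries $\alpha_j$ and $\beta_j$, and that $|\alpha_1|=\|a\|$. A nonconstant homogeneous polynomial $\sum c_\kappa g^\kappa$ in independent standard real Gaussians has variance at least $\sum\kappa!\,c_\kappa^2$, as we see by projecting on the Hermite polynomials of top degree. Retain only the terms in the variables $g_j=2\re G_{1j}$. They add up to $\pm(\frac14\alpha_1\sum_j\beta_jg_j^2)^m$. The result follows from
\[\sum_{|\kappa|=m}\binom m\kappa^2(2\kappa)!\,\beta^{2\kappa}\geq m!\sum_{|\kappa|=m}\binom m\kappa\beta^{2\kappa}=m!\,\|b\|_2^{2m}.\qedhere\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Consider independent symplectically invariant ensembles, so that $V_0=0$.
\begin{enumerate}
\item If (\ref{eq:L}) holds, then the traces $\Tr X_w$ of cyclically alternating words converge in distribution to the spoke law. Every real linear combination of their components with nonconstant limit converges in total variation. If all $\tr(XX^*)$ and $N^{-1/2}\T(X)$ are bounded in every $L^r$, then all joint moments converge, and (\ref{eq:R}) holds.
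\item Conversely, suppose that $\E\re\tr(XY^*)\to\ip xy$ for all $x,y$ of the same colour, and that this form is nonzero for at least two colours. If the traces converge in distribution to its spoke law, then (\ref{eq:L}) holds.
\end{enumerate}
\end{theorem}

\begin{proof}
Give colour $0$ to $\im\HH$. It satisfies (\ref{eq:L}), with $\qi,\mathbf j,\mathbf k$ orthonormal. For units $q,q'$ and words $w,v$ in the other colours, $q$ can only be matched with $q'$. Hence $\mu(qw)=0$, $\sigma(qw,v)=0$, and
\begin{equation}\label{eq:imag}
\sigma(qw,q'v)=\tfrac14\delta_{qq'}\big(\ip wv-\ip{w}{v^*}\big).
\end{equation}
The first part now follows from (\ref{eq:comp}) and Proposition~\ref{prop:suff}.

For the second part, let $x,y$ have different invariant colours, and let $a,b$ be their letters. Put $t_x=\T(a)$, $\rho_x=\|a\|_2$ and $X^\circ=X-N^{-1/2}t_xI$. The letter $a^\circ$ of $X^\circ$ has real trace zero, and $\|a^\circ\|_2^2+t_x^2/N=\rho_x^2$. We write $O_P(A)$ for $A$ times a sequence which is bounded in probability. Since $\E\rho_x^2\to|x|^2$, we have $\rho_x=O_P(1)$.

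\emph{Step 1: tightness.} By Corollary~\ref{cor:bound}, applied conditionally,
\begin{equation}\label{eq:iXY}
\T(\qi XY)=\T(\qi X^\circ Y^\circ)+\frac{t_x}{\sqrt N}\T(\qi Y^\circ)+\frac{t_y}{\sqrt N}\T(\qi X^\circ)=O_P(\rho_x\rho_y).
\end{equation}
The left-hand side converges to $N(0,\frac14|x|^2|y|^2)$. Given $y$, we can choose $x$ with $|x|>0$. So $\rho_y$ is bounded away from zero in probability whenever $|y|>0$.

Expand $\T(XYX^*Y^*)$ in the same way. A term with one scalar factor, such as $t_x\T(X^\circ\cdot N^{-1/2}Y^\circ Y^{\circ*})$, is $O_P(|t_x|)$, because $\|b^\circ b^{\circ*}\|_\bullet\le\rho_y^2$. Terms with no scalar factor, or with one from each colour, are $O_P(1)$, and terms with three vanish. Thus
\[\T(XYX^*Y^*)=t_x^2\|b^\circ\|_2^2+t_y^2\|a^\circ\|_2^2+t_x^2t_y^2/N+O_P(1+|t_x|+|t_y|).\]
The left-hand side is tight, so
\[\max(t_x^2\rho_y^2,\,t_y^2\rho_x^2)=O_P(1+|t_x|+|t_y|).\]
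This shows that $t_x,t_y=O_P(1)$ if $|x|,|y|>0$. Using it again with arbitrary $x$ and with $|y|>0$, we get $t_x=O_P(1)$ for every $x$.

\emph{Step 2: passing to the limit.} Self-adjoint and skew-adjoint matrices are orthogonal for $\T(XY^*)$. By polarization, it suffices to prove that $\|a\|\to0$, $\rho_x\to|x|$ and $t_x\to0$ in probability when $x^*=\pm x$. Choose $y$ of another colour with $y^*=\pm y$ and $|y|>0$. Any subsequence has a further subsequence along which
\[\zeta_N=(t_x,\rho_x,\|a\|,t_y,\rho_y)\quad\text{converges in law to}\quad\zeta=(t,\rho,\alpha,t',\rho'),\]
jointly with the traces $\T((XY)^m)$, $m\geq1$, $\T(XYX^*Y^*)$ and $\T(\qi X^\circ Y^\circ)$. By (\ref{eq:iXY}) and Step~1, the last of these has the same limit as $\T(\qi XY)$. The variables $\rho$ and $\rho'$ are independent, and $\rho'>0$ almost surely.

Let $F_N$ be one of these traces, with Gaussian limit $F$. Let $g$ be continuous and compactly supported, with $0\le g\le1$. Corollary~\ref{cor:bound} gives uniform integrability, so for every $j\geq1$,
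\begin{equation}\label{eq:transfer}
\E\big(g(\zeta)F^j\big)=\lim\E\big(g(\zeta_N)\,\E(F_N^j\mid\text{letters})\big).
\end{equation}
By Theorem~\ref{thm:replace}, the conditional expectation may be computed with $G$ in place of $W$. We use (\ref{eq:transfer}) three times, letting $g\uparrow1$.

\emph{Step 3: the operator norm.} For even $m$, Lemma~\ref{lem:lower} and the definition of the spoke law give
\[m!\,\E(\alpha\rho'/4)^{2m}\le\E R_{(xy)^m}^2\le(m+1)(|x||y|)^{2m}.\]
Letting $m\to\infty$, we get $\alpha\rho'=0$, so $\alpha=0$ almost surely. This proves the norm condition for every element, including $y$.

\emph{Step 4: the second moment.} Now $\|a^\circ\|$ and $\|b^\circ\|$ tend to zero in probability. By Proposition~\ref{prop:cum} and Lemma~\ref{lem:spokes}, the second and fourth conditional moments of $\T(\qi X^\circ Y^\circ)$ differ from $\frac14(\rho_x\rho_y)^2$ and $\frac3{16}(\rho_x\rho_y)^4$ by errors which tend to zero in probability and are bounded on the support of $g$. Hence $\E(\rho\rho')^j=(|x||y|)^j$ for $j=2,4$, and $\rho\rho'=|x||y|$ almost surely.

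If $|x|=0$, then $\rho=0$. Otherwise independence forces $\rho$ and $\rho'$ to be constant. Fatou's lemma gives $\rho\le|x|$ and $\rho'\le|y|$, so $\rho=|x|$. This proves the third condition of (\ref{eq:L}) for all elements.

\emph{Step 5: the trace.} By (\ref{eq:wick}),
\[\E_G\,\T(aGbG^*a^*Gb^*G^*)=t_x^2\rho_y^2+t_y^2\rho_x^2-\tfrac12\T(a^2)\T(b^2).\]
By Step~4, the last term tends to $\mu(xyx^*y^*)$, which is the mean of the limit of $\T(XYX^*Y^*)$. So (\ref{eq:transfer}) gives $\E(t^2\rho'^2+t'^2\rho^2)=0$, and $t=0$ almost surely.
\end{proof}

\begin{remark}
Some normalization is needed in the converse: with two colours, multiplying one ensemble by a constant and dividing the other by it changes none of the traces.

The norm condition is also necessary for the covariance formula alone. Suppose that the other two conditions of (\ref{eq:L}) hold, with a form which is nonzero for two colours. Then (\ref{eq:R}) gives $\lim\operatorname{Var}\T((XY)^m)\le m(|x||y|)^{2m}$. A variance dominates the expected conditional variance, so Theorem~\ref{thm:replace} and Lemma~\ref{lem:lower} give $\|X\|/\sqrt N\to0$ as in Step~3.
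\end{remark}

We next admit an ensemble which is not invariant.

\begin{theorem}\label{thm:noninv}
Suppose that the invariant ensembles satisfy (\ref{eq:L}), with a form which is not identically zero. Suppose that for $x,y\in V_0$ and $q\in\HH$, in probability,
\[N^{-1/2}\Tr X\to0,\qquad N^{-1/2}\|X\|\to0,\qquad\tr(XqY)\to\psi(x,q,y),\]
where $\psi$ is deterministic. Put $\ip xy=\re\psi(x,1,y^*)$. Then the traces of cyclically alternating words converge in distribution to a Gaussian family $(Z'_w)$. Furthermore:
\begin{enumerate}
\item The covariances of $(Z'_w)$ are given by the right-hand side of (\ref{eq:R}) if and only if $\lim\tr(XY)=4\lim\tr(X\re Y)\in\mathbb R$ for all $x,y\in V_0$.
\item The family $(Z'_w)$ has the spoke law if and only if $\psi(x,q,y)=\re(q)\ip{x}{y^*}$ for all $x,y\in V_0$ and $q\in\HH$.
\end{enumerate}
\end{theorem}

\begin{proof}
Enlarge $V_0$ to $\im\HH\oplus(\HH\otimes V_0\otimes\HH)$, with $q\otimes x\otimes q'$ represented by $qXq'$. This ensemble satisfies (\ref{eq:L}), and the two summands are orthogonal. From now on, $q,q'\in\{\qi,\mathbf j,\mathbf k\}$. For $w=x_1\cdots x_p$, let $q\cdot w$ be $(qx_1)x_2\cdots x_p$ if $x_1$ has colour $0$, $x_1\cdots x_{p-1}(x_pq)$ if $x_p$ has colour $0$, and the longer word $qw$ otherwise. It is cyclically alternating, and Proposition~\ref{prop:suff} gives convergence to
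\[Z'_w=R_w-\sum_qR_{q\cdot w}\,q.\]

Suppose that the covariances are given by (\ref{eq:R}), as they are under the spoke law. Since $2R_v=Z'_v+Z'_{v^*}$, the covariance $\cov(Z'_w,R_v)$ is real, so $\sigma(q\cdot w,v)=0$. Choose $u$ of an invariant colour with $u^*=\pm u$ and $|u|=1$. For $x,y$ in the original $V_0$ with $y^*=\pm y$,
\[0=\sigma\big((qx)uyu,\,yuyu\big)=\ip{qx}{y}\,|y|^2.\]
So $\ip{qx}{y}=0$; if $|y|=0$, this holds by Cauchy--Schwarz. Thus $\psi(x,1,y)$ is real for all $x,y$. Both criteria in the theorem include this condition, so we may assume it from now on.

Then $\ip{qx}{y}=\ip{xq}{y}=0$, $\re\psi(x,q,y)=0$, and
\[\ip{qx}{q'y}=\delta_{qq'}\ip xy,\qquad\ip{qx}{(q'y)^*}=\re\big(q\,\psi(x,q',y)\big).\]
The real and imaginary parts of $Z'$ are therefore independent, and the imaginary parts are centred. In $\sigma(q\cdot w,q'\cdot v)$, the elements containing $q$ and $q'$ must be matched with each other.

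If neither $w$ nor $v$ begins or ends with colour $0$, we get the right-hand side of (\ref{eq:imag}). If exactly one does, then this expression and $\sigma(q\cdot w,q'\cdot v)$ both vanish. If both do, we may assume that $w=xw'$ and $v=yv'$ with $x,y\in V_0$, since replacing a word by its adjoint changes the sign of both quantities. Then $\ip{w}{v^*}=0$, and
\[\sigma(q\cdot w,q'\cdot v)=\tfrac14\delta_{qq'}\ip wv+\tfrac14\re\big(q\,\psi(x,q',y)\big)\ip{w'}{v'^*}.\]
The second term is the only departure from the spoke law. Taking $w'=v'=u$ proves the second criterion. Since $Y-\sum_{q'}q'Yq'=4\re Y$, the contribution of this term to $\cov(Z'_w,Z'_v)$ is
\[-\tfrac14\ip{w'}{v'^*}\sum_{q'}\psi(x,q',y)\,q'=\tfrac14\ip{w'}{v'^*}\lim\tr\big(X(4\re Y-Y)\big),\]
which proves the first.
\end{proof}

For arbitrary polynomials, convergence of first order is enough, provided that we centre at the free product of the empirical distributions.

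\begin{corollary}\label{cor:poly}
Let the $V_c$ be real unital $*$-algebras, represented by unital $*$-homomorphisms, with $V_0$ containing the scalars $\HH$. Suppose that $\tau_c^N(x)=\re\tr X$ converges in probability to a constant for each $x\in V_c$. Let $\tau^N$ be the free product of the random traces $\tau^N_c$. Then the variables
\[S(P)=\T(X_P)-N\tau^N(P),\]
for $P$ in the free product of the $V_c$, converge in distribution to a Gaussian family. Their conditional moments given the letters converge to its moments in probability, and in every $L^r$ if all $\tau_c^N(x)$ are bounded in every $L^r$.
\end{corollary}

\begin{proof}
The ensembles $x\mapsto X^\circ=X-\tau^N_c(x)I$ satisfy (\ref{eq:L}), since $\|X\|^4\le N\tau_c^N((x^*x)^2)$. We claim that $S(P)$ is a finite combination of real traces of cyclically alternating words in the $X^\circ$, whose coefficients are fixed polynomials in values of the $\tau^N_c$. The result then follows from Proposition~\ref{prop:suff}.

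The functional $S$ is linear and tracial, and it vanishes on each $V_c$. For $P=x_1\cdots x_p$ we use induction on $p$. If two cyclically adjacent factors have the same colour, we combine them. Otherwise $P$ differs from $\prod_i(x_i-\tau^N(x_i))$ by a combination of shorter products, and $\tau^N$ vanishes on this product. This proves the claim.
\end{proof}

\begin{remark}\label{rem:recover}
The theorem of \cite{R} follows. Let $V_0=\HH$, and let the invariant ensembles have second-order limit distributions. Then the variables $N(\tau^N_c(x)-\E\tau^N_c(x))$ converge in moments to a Gaussian family. Since $\tau^N(P)$ is a fixed polynomial in values of the $\tau_c^N$, Taylor's formula gives the same for the centred variables $N\tau^N(P)$. These are functions of the letters, so by Corollary~\ref{cor:poly} they and the $S(P)$ converge jointly in moments to independent Gaussian families. With (\ref{eq:comp}), this gives asymptotic freeness and a joint second-order limit distribution.

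Matrices with $\E\tr X=0$ satisfy (\ref{eq:L}) and the moment bounds in Theorem~\ref{thm:main}, which gives (\ref{eq:R}). Finally, $\cov(\Tr X,\Tr X_w)\to0$ for cyclically alternating $w$. For $\T(X)$ this holds because the conditional mean of $\Tr X_w$ converges to a constant in $L^2$. For $\T(qX)$ it holds because $\sigma(qx,w)=\sigma(qx,q'w)=0$.
\end{remark}

\section{Specific matrix models}\label{sec:models}

\subsection{Spectra with two moments}

Let $D$ be real diagonal with i.i.d.\ entries of variance $1$, and let $X=U(D-\tr D)U^*$ with $U$ Haar distributed. Since $\max_j|D_{jj}|/\sqrt N\to0$ in probability, (\ref{eq:L}) holds, and independent copies of $X$ obey the spoke law. If the entries have no fourth moment, $X$ does not even have a first-order limit distribution.

If we subtract $\E\tr D$ instead of $\tr D$, then $N^{-1/2}\T(X)$ has a nondegenerate Gaussian limit. By Theorem~\ref{thm:main} the spoke law fails, even for bounded entries, but Theorem~\ref{thm:general} still applies.

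\subsection{Projections of small rank}

Let $P$ be a uniformly random projection of rank $M\le N/2$, and let
\[X=\frac{N}{\sqrt{M(N-M)}}\Big(P-\frac MN\Big).\]
Then $\T(X)=0$, $\tr X^2=1$ and $\|X\|^2/N=(N-M)/(NM)$. Two or more independent copies obey the spoke law if and only if $M\to\infty$, however slowly. The error in Theorem~\ref{thm:BE} is $O(1/M)$.

\subsection{Real deterministic matrices}

Let $X$ be deterministic, real, symmetric and traceless, with $\tr X^2=1$ and bounded norm. Let $Y$ be a GSE matrix with $\E\tr Y^2\to1$. Then $\Tr(XY)$ is real, while (\ref{eq:R}) would give it the variance $-\frac14$. The correction computed in the proof of Theorem~\ref{thm:noninv} is $\frac34$, and the true limit is $\frac12$.

\subsection{Sharpness of the rates}

Take three letters equal to $I/N$, with distinct colours. Their loop has $L(W)=N^{-1/2}$ and $\E L(G)=0$. Next take two letters of different colours, both equal to the projection on the first coordinate. Then $L(W)/N$ has the $\mathrm{Beta}(2,2N-2)$ distribution, so $\E L(W)^2=3N/(2N+1)$, whereas $\E L(G)^2=3/2$. Both rates in Theorem~\ref{thm:replace} are therefore attained.

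Finally, take two letters of different colours, both equal to the diagonal matrix whose entries $\alpha_j$ are $M$ copies of $(2,-1,-1)/\sqrt{6M}$, followed by zeros. They are $\eps$-small with $\eps^2=2/(3M)$. The variable
\[L(G)=\sum_{i,j}\alpha_i\alpha_j|G_{ij}|^2\]
is $M^{-1}$ times a sum of $M^2$ independent copies of a fixed centred variable. Its cumulants are $(m-1)!\,2^{1-m}(\sum_j\alpha_j^m)^2$, which for $m\geq2$ is a nonzero constant times $M^{2-m}$. In particular, $|\E\sin L(G)|$ has exact order $1/M$ as $M\to\infty$, while $\E\sin Y=0$ for every centred Gaussian $Y$. By Theorem~\ref{thm:replace}, the same orders hold for $L(W)$ when $N$ is sufficiently large in terms of $M$. Hence neither the bound $\eps^{2m-4}$ for cumulants of order $m\ge2$ of alternating words nor the rate $\eps^2$ in Theorem~\ref{thm:BE} can be improved.

\end{document}
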